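\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\A}{{\tt A}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[Importance sampling of band matchings]
{Central limit theorems for sequential importance sampling
of band matchings of arbitrary width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the logarithm of the weight in sequential importance sampling of
permutations with $-s\le\pi(u)-u\le t$. For all fixed $s$ and $t$, it is
asymptotically normal in random, fixed and greedy order. For comparable $s$ and
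$t$ depending on $n$, normality holds in random order exactly when
$n-\min\{s,t\}\to\infty$, and in fixed order exactly when $s+t=o(n)$.
Comparability cannot be dropped. The main tool is a correlation bound that is
uniform in the width.
\end{abstract}

\maketitle

\section{Introduction}

Sequential importance sampling estimates the number of perfect matchings of a
bipartite graph by building a matching one edge at a time, and recording the
product $T$ of the numbers of choices met along the way. The number of runs
needed is governed by the law of $\log T$ for a uniformly random matching
\cite{CD}.

Diaconis and Kolesnik \cite{DK} proved that this law is asymptotically normal
for Fibonacci matchings, with vertices taken in random, fixed or greedy order.
Tsao \cite{Tsao} extended the fixed order case to all bands of fixed width.
Here we extend all three cases to such bands. We then let the width grow. For
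distance-$d$ matchings, in random and in fixed order, we find the exact range of
$d=d(n)$ in which a central limit theorem holds.

\subsection{Setup}

For $1\le s,t\le n-1$, put
\[
\cB_n=\{\pi\in S_n:-s\le\pi(u)-u\le t\text{ for all }u\},\qquad
M=|\cB_n|,\qquad m=s+t.
\]
These are the perfect matchings of the {\it band graph}, in which {\it row} $u$
is adjacent to {\it column} $j$, written $u\sim j$, if $-s\le j-u\le t$. They
include the test problems of \cite{DGH,DK}: Fibonacci ($s=t=1$), $t$-Fibonacci
($s=1$) and distance-$d$ ($s=t=d$) matchings.

Given a partial matching, column $j$ is an {\it option} for an unmatched row $u$
if some perfect matching extends it and contains $(u,j)$. Each of our algorithms
repeatedly selects a row and matches it with a uniformly random option.
Algorithm $\A_r$ takes the rows in uniformly random order, and $\A_f$ in the
order $1,\ldots,n$. The greedy algorithm $\A_g$ takes the smallest row among
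those with the most options. Let $T_r,T_f,T_g$ be the products of the numbers of
options along a run. Each is an unbiased estimator of $M$.

Unless stated otherwise, $\pi$ is uniform on $\cB_n$, and $T$ is evaluated along
the run that produces $\pi$. For $T_r$ the order is independent of $\pi$; this
is the variable described by the recursions in \cite{DK}. We call $X_n$ {\it
asymptotically normal} if $(X_n-a_n)/b_n\to N(0,1)$ in distribution for some
constants $a_n$ and $b_n>0$.

\subsection{Results}

The case $s=t=1$ of the first result is \cite[Theorem 1.1]{DK}, where the
constants are also computed.

\begin{thm}\label{T_fixed}
Fix $s,t\ge1$, and let $T$ be any of $T_r,T_f,T_g$. There are constants $\mu$
and $\sigma>0$ such that
\[
\frac{\log T-\mu n}{\sigma\sqrt n}\xrightarrow{d}N(0,1).
\]
Moreover $\E\log T=\mu n+o(\sqrt n)$ and $\var\log T\sim\sigma^2n$.
\end{thm}

Our main result places no restriction on the width.

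\begin{thm}\label{T_main}
Let $s$ and $t$ depend on $n$, with $s/t$ bounded away from $0$ and $\infty$.
\begin{enumerate}[nosep,label=(\roman*)]
\item $\log T_r$ is asymptotically normal if and only if
$n-\min\{s,t\}\to\infty$.
\item $\log T_f$ is asymptotically normal if and only if $s+t=o(n)$.
\item If $s=t=d\to\infty$ and $d=o(n)$, then
\[
\var\log T_r\sim\Big(\frac{17}{6}-4\log2\Big)d+\frac{n\log d}{6d},
\qquad \var\log T_f\asymp\frac{n\log^2d}{d}.
\]
\end{enumerate}
In (ii), and in (i) when $n-\min\{s,t\}\ge n^{3/4}$, one can take $a_n$ and
$b_n$ to be the mean and standard deviation, and $b_n\to\infty$.
\end{thm}

One might hope that (i) holds for all $s$ and $t$. This is false.

\begin{thm}\label{T_counter}
Fix $s\ge5$ and let $t=n-1$. Then $\log T_r$ is not asymptotically normal. After
centering and division by $n^{1-1/s}$ it is tight, and every subsequential limit
is non-degenerate and non-normal.
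\end{thm}

Theorem \ref{T_main} rests on the following property of the uniform measure.

\begin{thm}\label{T_mix}
For each $\kappa\ge1$ there are $C,c>0$ such that the following holds for all
$n,s,t$ with $1/\kappa\le s/t\le\kappa$. If an event $E$ is determined by
$(\pi(u))_{u\le x}$, and $E'$ by $(\pi(u))_{u>x+\ell m}$, then
\[
|\P(E\cap E')-\P(E)\P(E')|\le Ce^{-c\ell}.
\]
\end{thm}

\subsection{Discussion}

\subsubsection{Sample sizes}
When $b_n\to\infty$, a central limit theorem determines the whole transition
from failure to success. Averaging $e^{a_n+xb_n}/M$ runs recovers a fraction
$\Phi(x)$ of $M$, where $\Phi$ is the standard normal distribution function. See
Lemma \ref{L_size}.

\subsubsection{CLTs for random order}
In \cite{DK}, computing the mean and variance is identified as the obstacle to
treating $\A_r$ on wider bands. We avoid exact computation. For wide bands,
$\log T_r$ is close to a martingale whose mean given $\pi$ does not depend on
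$\pi$. This invariance is the observation behind Radhakrishnan's proof
\cite{Rad} of Br\`egman's inequality, which Diaconis \cite{D} applied to $\A_r$.
Theorem \ref{T_mix} shows that the remainder has smaller variance, in some
ranges only by a factor of order $\log m$.

\subsubsection{Related works}
Moments for several fixed order schemes are computed in \cite{CDG}. Besides the
Fibonacci case, \cite{DK} treats distance-2 matchings in fixed order, and
2-Fibonacci matchings, for which its random and greedy algorithms are modified
to place whole cycles. Formula \eqref{E_Tf} and the Markov chain description of
$\cB_n$ used in Section \ref{S_fixed} appear in \cite{Tsao}. In all of these
works the width is fixed.

For dense graphs, Alimohammadi, Diaconis, Roghani and Saberi \cite{ADRS} obtain
polynomial sample sizes for a sampler guided by doubly stochastic scaling.
Schwartz and Vontobel \cite{SV} use doubly stochastic matrices to bound $M$ when
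$d$ is proportional to $n$. Drogin and Hern\'andez \cite{DH} prove localization
of the cycles of a uniform distance-$d$ permutation. The conjectured scale of
those cycles, $d^2$, is much longer than the scale $d$ in Theorem \ref{T_mix}.
The last step of our proof of that theorem combines Nummelin's splitting
\cite{Num} with an exchange of two independent copies, as in van den Berg
\cite{vdB}.

\subsubsection{What remains open}
We do not treat $\A_g$ for growing widths, or classify the bands with unbounded
$s/t$ or $t/s$. We do not give closed forms for the constants in Theorem
\ref{T_fixed}.

\section{Background}

\subsection{Matching theory}

Let $Q$ be a non-negative $r\times r$ matrix. The van der Waerden inequality, in
the form given in \cite{Gur}, states that
$\per Q\ge(r!/r^r)\inf_{x>0}\prod_u(Qx)_u/\prod_jx_j$. By the weighted AM--GM
inequality, for any doubly stochastic $F$ supported within the support of $Q$,
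\begin{equation}\label{E_vdW}
\per Q\ge\sqrt r\,e^{-r}\exp\Big(-\sum_{u,j}F_{uj}\log\frac{F_{uj}}{Q_{uj}}\Big).
\end{equation}
Br\`egman's inequality \cite{Bre} states that a $0$--$1$ matrix with row sums
$d_u$ has permanent at most $\prod_u(d_u!)^{1/d_u}$.

Options in a band graph have a local description. For $\pi\in\cB_n$, let
\[
A_x=\{u>x:\pi(u)\le x+t\},\qquad A'_x=\{u\le x+s:\pi(u)>x\}.
\]
The first $x$ rows use $x$ of the first $x+t$ columns, so $|A_x|=t$ for
$0\le x\le n-t$. Likewise $|A'_x|=s$ for $0\le x\le n-s$. When $x$ increases by
one, each set loses at most one element.

\begin{lem}\label{L_options}
Suppose that some rows have been matched according to $\pi$. An unused neighbor
$j$ of an unmatched row $u$ fails to be an option if and only if either
\begin{enumerate}[nosep,label=(\alph*)]
\item all of $A_x$ is matched, for some $1\le x<n-t$ with $j-t\le x<u$; or
\item all of $A'_x$ is matched, for some $1\le x<n-s$ with $u-s\le x<j$.
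\end{enumerate}
In particular, the options of $u$ are determined by the values of $\pi$ on
$[u-m,u+m]$ and by which of these rows are matched.
\end{lem}

\begin{proof}
In case (a), a completion containing $(u,j)$ would have $|A_x|>t$. Case (b) is
the same.

Conversely, list the unmatched rows $u_1<u_2<\cdots$ and the unused columns
$j_1<j_2<\cdots$. Undoing an inversion preserves the band condition, so
$u_i\sim j_i$ for all $i$. Write $u=u_a$ and $j=j_b$. If $a=b$, then $j$ is an
option. If $b<a$, match $u_a$ with $j_b$, and $u_i$ with $j_{i+1}$ for
$b\le i<a$. This fails only if $j_{i+1}>u_i+t$ for some such $i$. Then $\pi$ maps
$u_1,\ldots,u_i$ onto $j_1,\ldots,j_i$, and (a) holds with $x=u_i$.
Symmetrically, failure when $b>a$ gives (b).
\end{proof}

For $\A_f$, case (a) excludes no unused column, and case (b) requires
$\pi(u)=u-s$. Call a row with $\pi(u)=u-s$ {\it forced}. It is the last neighbor
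of column $u-s$, so it has just one option. Hence
\begin{equation}\label{E_Tf}
T_f=\prod_{u\text{ not forced}}\min\{t+1,n-u+1\}.
\end{equation}

\subsection{Importance sampling}

The truncation argument of Chatterjee and Diaconis \cite{CD} gives the
following.

\begin{lem}\label{L_size}
Suppose that $(\log T-a_n)/b_n\to N(0,1)$ and $b_n\to\infty$. Let $\hat M$ be the
average of $T$ over $N$ independent runs of the algorithm. If
$(\log(NM)-a_n)/b_n\to x\in[-\infty,\infty]$, then $\hat M/M\to\Phi(x)$ in
probability.
\end{lem}

\begin{proof}
The ratio $\rho=T/M$ is the density of the uniform law with respect to the law
of a run. Put $y=e^{\sqrt{b_n}}$. The runs with $\rho\le N/y$ contribute to
$\hat M/M$ an amount with mean $\Phi(x)+o(1)$ and variance at most $1/y$. Those
with $N/y<\rho\le Ny$ contribute $o(1)$ in mean. By Markov's inequality, some run
has $\rho>Ny$ with probability at most $1/y$.
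\end{proof}

\subsection{Limit theory}

We use the martingale central limit theorem \cite[Theorem 3.2]{HH}: if an array
of martingale differences $X_i$ has $\E\max_iX_i^2\to0$ and $\sum_iX_i^2\to1$ in
probability, then $\sum_iX_i\to N(0,1)$. We also use the following standard
fact.

\begin{lem}\label{L_clt}
Let $X_1,\ldots,X_K$ satisfy $\E X_i^4\le C$. Suppose that events determined by
$(X_i)_{i\le x}$ and by $(X_i)_{i>x+\ell}$ have covariance at most $Ce^{-c\ell}$
in absolute value. Then $\var\sum_{i\in I}X_i=O(|I|)$ for all $I\subset[K]$. If
also $K\to\infty$ with $C,c$ fixed, and $\var\sum_iX_i\ge cK$, then the
standardized sum converges to $N(0,1)$.
\end{lem}

\begin{proof}
By Davydov's inequality \cite[Appendix III]{HH},
$\cov(X_i,X_j)=O(e^{-c|i-j|/2})$. This gives the first claim. For the second,
alternate long intervals of length $\lceil K^{1/4}\rceil$ with short ones of
length $\lceil\log^2K\rceil$. The short intervals together have variance $o(K)$.
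The joint characteristic function of the sums over long intervals factors, with
error $O(Ke^{-c\log^2K})$. Their variances add up to $\var\sum_iX_i+o(K)$, and
their fourth moments to $O(K^{7/4})$. Lyapunov's theorem applies.
\end{proof}

\section{Bands of fixed width}\label{S_fixed}

In this section, constants may depend on $s$ and $t$. A {\it word} of length
$\ell\ge0$ is an element of $\cB_\ell$, and juxtaposition of words denotes their
direct sum.

The {\it rotation} is the word of length $m$ whose first $s$ rows have
displacement $t$, and whose last $t$ rows have displacement $-s$. An occurrence
of it in $\pi$ is {\it closed} once its last $t$ rows are matched. The rows to
its left must then fill the columns to its left, and each of its first $s$ rows
has a single option. The rows on its two sides therefore form separate band
graphs. Let $W$ consist of $s+1$ consecutive rotations.

The number of options of a row never increases. So $\A_g$ runs in {\it sweeps}:
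for $k=m+1,m,\ldots,1$, it scans from left to right, and matches each unmatched
row that has $k$ options when visited. By Lemma \ref{L_options} and induction on
the sweeps, the number of options of $u$ at its turn depends only on $\pi$
restricted to $[1,u+C]$. It does not depend on $n$, provided that $n\ge u+C$.

\begin{lem}\label{L_chain}
The elements of $\cB_n$ correspond to the closed walks of length $n$ from a
fixed vertex of a finite, strongly connected, aperiodic digraph, with the $u$th
step determining $\pi(u)-u$. Its Perron eigenvalue $\gamma$ is irrational.
\end{lem}

\begin{lem}\label{L_sync}
If $W$ occurs in $\pi$, followed by at least $m$ rows, then the first sweep of
$\A_g$ closes its last rotation.
\end{lem}

\begin{lem}\label{L_pos}
For each of the three algorithms, $\var\log T\ge cn$ for all large $n$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T_fixed}]
Take the two-sided stationary Markov chain on the digraph whose transition
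probability along an edge $S\to S'$ is $v(S')/(\gamma v(S))$, where $v$ is the
right Perron vector. Walks with the same length and endpoints are equally
likely, so a uniform $\pi\in\cB_n$ is a bridge of this chain. Attach independent
uniform times to the rows, to define the random order.

In the stationary model, let $Y_u$ be the logarithm of the number of options of
$u$ at its turn. For $\A_r$ and $\A_f$, this is defined by Lemma
\ref{L_options}. For $\A_g$, run the sweeps to the right of the last occurrence
of $W$ that ends before $u$. The sequence $(Y_u)$ is bounded and stationary. The
$Y_u$ with $u\le0$ depend only on the data up to row $C$. For large $\ell$, those
with $u\ge\ell$ are determined by the data after row $\ell/2$, unless $W$ does
not occur in $(\ell/2,\ell)$. This has probability $O(e^{-c\ell})$. Hence
$(Y_u)$ satisfies the mixing condition of Lemma \ref{L_clt}, and
$n^{-1}\var\sum_{u=1}^nY_u$ has a limit $\sigma^2$. Put $\mu=\E Y_0$.

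Let $r=\lceil n^{1/4}\rceil$. The bridge and the stationary chain can be coupled
to agree on $[r,n-r]$, except with probability $O(e^{-cr})$. By Lemmas
\ref{L_options} and \ref{L_sync}, outside an event of probability $O(e^{-cr})$,
\[
\log T=\sum_{u=1}^nY_u+O(r).
\]
Both $\log T$ and the sum are always $O(n)$. The moment estimates follow, Lemma
\ref{L_pos} gives $\sigma>0$, and Lemma \ref{L_clt} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_chain}]
After rows $1,\ldots,u$ are matched, record the set $S$ of $a\in[m]$ such that
column $u-s+a$ is used, counting non-positive columns as used. Then $|S|=s$. A
step adds some $a\in[m+1]\setminus S$ with $1\in S\cup\{a\}$, deletes $1$, and
subtracts $1$ from every element. Matchings are the walks from $[s]$ to $[s]$.
Always adding the least available $a$ leads to $[s]$, which has a loop. From
$[s]$, we reach $\{a_1<\cdots<a_s\}$ by adding $a_i+s-i+1$ in step $i$. So the
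digraph is strongly connected and aperiodic.

The sets without $1$ have a single successor each, and this maps them bijectively
onto the sets without $m$. A set containing $1$ has exactly one successor
containing $m$, obtained from $a=m+1$, and this is again a bijection. The
adjacency matrix therefore has determinant $\pm1$, so $\gamma$ is an algebraic
unit. Since $\cB_n$ contains the Fibonacci matchings, $\gamma>1$. Thus $\gamma$
is irrational.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_sync}]
Consider a rotation on $(b,b+m]$. If the first sweep matches none of its first
$s$ rows, then it closes it. Indeed, suppose inductively that the sweep reaches
$u=b+s+i$, having used columns $b+1,\ldots,b+i-1$ of the rotation. All columns
from $b+i=u-s$ onward are unused. In Lemma \ref{L_options}, each set in (a)
contains $u$, and each set in (b) consists of unmatched rows. So $u$ has $m+1$
options, and is matched.

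If a rotation is closed, then the first $s$ rows of the next one have fewer than
$m+1$ options, so that one is closed too. If instead row $b+a$ is matched, with
$a\le s$, then column $b+a+t$ is used. This column is adjacent to the first $a$
rows of the next rotation, which are therefore skipped. Thus $a$ strictly
increases from one rotation to the next, and at most $s$ rotations can pass
before one is closed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_pos}]
We find words $w,w'$ of equal length such that replacing $WwW$ by $Ww'W$, at
distance at least $m$ from the end, changes $\log T$ by a fixed non-zero amount.

For $\A_f$, let $w$ be the identity of length $s+2$, and let
$w'=2,3,\ldots,s+1,1,s+2$. By \eqref{E_Tf}, the change is $-\log(t+1)$.

For $\A_r$, use the same words. Require also that the middle rows come after all
rows in the two copies of $W$, and in increasing order. Both neighboring
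rotations are then closed before any middle row is matched. So the other rows
are unaffected, and the change is $\log(T_f(w')/T_f(w))=-\log2$.

For $\A_g$, let $\chi(w)$ be the contribution to $T_g(wWw'')$ of the rows in
$wW$, where $|w''|\ge m$. By Lemma \ref{L_sync}, this does not depend on $w''$,
and $\chi(wWw')=\chi(w)\chi(w')$. It suffices to show that $\chi(w)$ is not a
function of $|w|$. Suppose that $\chi(w)=\phi(|w|+|W|)$. Then
$\phi(i+j)=\phi(i)\phi(j)$ for $i,j\ge|W|$, so $\phi(i+1)/\phi(i)$ is a rational
constant $\rho$. Appending $Ww''$ affects only $O(1)$ rows of $w$, so
$T_g(w)\asymp\chi(w)\asymp\rho^{|w|}$. Since $\sum_{w\in\cB_\ell}1/T_g(w)=1$, we
get $|\cB_\ell|\asymp\rho^\ell$. Hence $\gamma=\rho$, contrary to Lemma
\ref{L_chain}.

Now take $cn$ disjoint intervals of length $|WwW|$ in $[n-m]$. Call one {\it
active} if it carries $WwW$ or $Ww'W$, with the required order in the case of
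$\A_r$. Each is active with probability at least $c$, as
$|\cB_\ell|\asymp\gamma^\ell$. Condition on everything except the choices
between $w$ and $w'$ in the active intervals. These choices are independent fair
coin flips, so the expected conditional variance is at least $cn$.
\end{proof}

\section{Decay of correlations}\label{S_mix}

In this section and the next, $1/\kappa\le s/t\le\kappa$, and constants depend
only on $\kappa$ unless indicated. To prove Theorem \ref{T_mix}, we may assume
that $n\ge m$.

\subsection{A chain of layers}

Every edge of the band graph lies in a perfect matching, by Lemma
\ref{L_options}. By the Sinkhorn--Knopp theorem \cite{SK}, there are
$\alpha_u,\beta_j>0$ such that $P_{uj}=\alpha_u\beta_j\one(u\sim j)$ is doubly
stochastic. The next lemma is proved in Appendix \ref{A_scale}.

\begin{lem}\label{L_scale}
For all $j<n$, we have $(1+1/s)^{-1}\le\beta_{j+1}/\beta_j\le1+1/t$. Consequently
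$P_{uj}\asymp1/m$ whenever $u\sim j$.
\end{lem}

Choose $0=y_0<y_1<\cdots<y_{K+1}=n$ with $t\le y_1\le m$, $s\le n-y_K\le m$, and
all other gaps equal to $m$. Put $J_k=(y_k,y_{k+1}]$. For $1\le k\le K$, the
{\it layer} $L_k=(y_k-t,y_k+s]$ consists of the $m$ rows adjacent to both
$J_{k-1}$ and $J_k$. Number them by {\it positions} $1,\ldots,m$. The row in
position $a$ is adjacent to the first $\min\{a,|J_k|\}$ columns of $J_k$, and to
the last $\min\{m+1-a,|J_{k-1}|\}$ columns of $J_{k-1}$.

The {\it state} of the layer is the $s$-element set
$\omega_k=A'_{y_k}\subset L_k$. The rows matched into $J_k$ are
$U_k=U_k^-\cup U_k^+$, where $U_k^-=\omega_k$ and
$U_k^+=L_{k+1}\setminus\omega_{k+1}$. The exceptions are the two {\it end sets}
$U_0^-=[1,y_1-t]$ and $U_K^+=(y_K+s,n]$, which are deterministic and may be
empty. The rows of an end set have distinct degrees, all at least $cm$. Within
$J_k$, the neighborhoods of rows in $U_k^-$ are initial segments, and those of
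rows in $U_k^+$ are final segments.

For $u\in L_k$ in position $a$, let $q_u=\sum_{j\in J_k}P_{uj}$. Then
\[
q_u\asymp a/m,\qquad 1-q_u\asymp(m+1-a)/m,\qquad\sum_{u\in L_k}q_u=s.
\]
Let $\nu_k$ be the law of a set containing each $u\in L_k$ independently with
probability $q_u$, conditioned to have size $s$. Let $Q_k$ be the restriction of
$P$ to $U_k\times J_k$, with each row rescaled to have sum $1$. Since
$\prod_uP_{u\pi(u)}$ is constant on $\cB_n$,
\begin{equation}\label{E_chain}
\P(\omega_1,\ldots,\omega_K)\propto\prod_{k=1}^K\nu_k(\omega_k)\prod_{k=0}^K\per Q_k .
\end{equation}
Given the states, the matchings into different $J_k$ are independent.

We will estimate $\per Q_k$ up to constant factors for typical states. For a
state $\omega$ of $L_k$, identified with its set of positions, let
\[
\Psi(\omega)=\sum_{a\in\omega}\frac1a+\sum_{a\notin\omega}\frac1{m+1-a}\ge1.
\]
Define a vector $e(\omega)$ by
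\[
e_j(\omega)=
\begin{cases}
\sum_{u\in L_k}P_{uj}\big(\one(u\in\omega)/q_u-1\big),&j\in J_k,\\
\sum_{u\in L_k}P_{uj}\big(\one(u\notin\omega)/(1-q_u)-1\big),&j\in J_{k-1}.
\end{cases}
\]
Let $h=\lfloor\min\{s,t\}/3\rfloor$, and let $c_1>0$ be a small constant. Call
$\omega$ {\it $\Lambda$-good} if
\begin{enumerate}[nosep,label=(G\arabic*)]
\item $\Psi(\omega)\le\Lambda$, $\|e(\omega)\|_2\le\Lambda$ and
$\|e(\omega)\|_4\le m^{-1/8}$;
\item $\omega$ contains at least $c_1m$ of the last $h$ positions, and omits at
least $c_1m$ of the first $h$;
\item $\omega$ is disjoint from at least $c_1m$ pairs
$\{2i-1,2i\}\subset(h,m-h]$.
\end{enumerate}
Add constant dummy states $\omega_0$ and $\omega_{K+1}$, which count as good and
have $\Psi=1$ and $e=0$.

\begin{lem}\label{L_per}
There is a constant $C$, and for each $\Lambda\ge1$ there are $c_\Lambda>0$ and
$m_\Lambda$, such that for $m\ge m_\Lambda$ and all $k$:
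\begin{enumerate}[nosep,label=(\roman*)]
\item $\int\Psi^2d\nu_k\le C$ and
$\nu_k(\text{not $\Lambda$-good})\le C/\Lambda$;
\item $\per Q_k\le C\sqrt m\,e^{-|J_k|}\sqrt{\Psi(\omega_k)\Psi(\omega_{k+1})}$
for all states;
\item $\per Q_k\ge c_\Lambda\sqrt m\,e^{-|J_k|}$ if $\omega_k$ and
$\omega_{k+1}$ are $\Lambda$-good.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{T_mix}]
Let $\nu_k'$ be the probability measure proportional to $\Psi\nu_k$. Let $z_k$
be $\per Q_k$ divided by the bound in (ii). Then \eqref{E_chain} is proportional
to $\prod\nu_k'\prod z_k$, and $0\le z_k\le1$ for large $m$. By (i) and
Cauchy--Schwarz, $\nu'_k(\text{not $\Lambda$-good})\le C\Lambda^{-1/2}$.

Choose $\Lambda_0$ so that this is at most $1/2$. Let $a\in(0,1]$ be a lower
bound for $z_k$ on pairs of $\Lambda_0$-good states. Choose $\eps>0$ with
$8(2\eps)^{1/4}/a^2\le1/2$. Then choose $\Lambda\ge\Lambda_0$ with
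$C\Lambda^{-1/2}\le\eps$. From now on, {\it good} means $\Lambda$-good. On pairs
of good states, $z_k\ge\delta$ for some $\delta>0$.

These choices are valid for $m\ge m_0$, say. For $m<m_0$, declare all states
good. We always have $\per Q_k>0$, since $U_k^-$ can be matched with the first
$|U_k^-|$ columns of $J_k$, and $U_k^+$ with the rest. So $\delta\le z_k\le1$
holds in this case too, after adjusting constants.

Take two independent copies $\omega,\tilde\omega$ of the states. Call site $k$
good if $\omega_k$ and $\tilde\omega_k$ are both good. Call bond $k$ good if
sites $k$ and $k+1$ are. Given the states, {\it mark} each good bond
independently with probability $\delta^2/(z_k\tilde z_k)\ge\delta^2$. Regard
bonds $-1$ and $K+1$ as marked. In the joint law of states and marks, a marked
bond has weight $\delta^2$ times the indicators that its two sites are good.

Condition on marks at $i<j$, and put $\ell=j-i$. The sites $i+1,\ldots,j$ then
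have density proportional to $\prod_{i<k<j}z_k\tilde z_k$ with respect to
$\prod(\nu'_k\otimes\nu'_k)$, restricted to the event that the first and last
are good. For $m\ge m_0$, the normalizing constant is at least $(a^2/4)^\ell$.
So the conditional probability that at least $\ell/4$ of these sites are bad is
at most
\begin{equation}\label{E_bad}
2^\ell(2\eps)^{\ell/4}(4/a^2)^\ell\le2^{-\ell}.
\end{equation}
For $m<m_0$ it is zero. If fewer sites are bad, then at least $\ell/2-1$ of the
bonds between them are good. Hence $i$ and $j$ are consecutive marks with
probability at most $Ce^{-c(j-i)}$. Summing over $i$ and $j$, any $\ell$ given
consecutive bonds are all unmarked with probability at most $Ce^{-c\ell}$.

Let $f$ and $g$ be $[0,1]$-valued functions of the states to the left and to the
right of these $\ell$ bonds. Then
$2\cov(f,g)=\E[(f-\tilde f)(g-\tilde g)]$. If one of the bonds is marked,
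exchange the two copies to the right of the first such bond. This preserves the
joint law and changes the sign of the product. Thus
$|\cov(f,g)|\le Ce^{-c\ell}$.

Finally, for large $\ell$, the events $E$ and $E'$ are conditionally independent
given the states. Their conditional probabilities are functions of this kind,
separated by $\ell-O(1)$ bonds.
\end{proof}

\subsection{Permanent estimates}

\begin{proof}[Proof of Lemma \ref{L_per}(i)]
First let the rows be included independently. The unconditioned size has integer
mean $s$, which is therefore its most likely value \cite{Dar}. By Chebyshev's
inequality, it equals $s$ with probability at least $c/\sqrt m$. If $c_1$ is
small, (G2) and (G3) fail with probability $O(e^{-cm})$, and so the same holds
under $\nu_k$.

Under independence, $\Psi$ has bounded mean and variance. For $j\in J_k$, the
term of $e_j$ from position $a$ is centered, with second moment $O(1/(ma))$ and
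fourth moment $O(1/(ma^3))$. It is present for at most $a$ values of $j$. The
situation for $J_{k-1}$ is symmetric. Hence
\[
\E\Psi^2\le C,\qquad\E\|e\|_2^2\le C,\qquad\E\|e\|_4^4\le C(\log m)^2/m.
\]
These bounds also hold for the contributions of the odd positions alone, and of
the even positions alone. The number of included positions of either parity has
variance at least $cm$, so its point probabilities are $O(1/\sqrt m)$.
Conditioning on the total size therefore multiplies the law of the positions of
one parity by a bounded density. By the triangle inequality, the displayed
bounds hold under $\nu_k$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_per}(ii)]
Drop the index $k$ from $Q,J,U^\pm$. Let $\lambda_j^\pm=\sum_{u\in U^\pm}Q_{uj}$.
Fix either sign. Let $N=|U^\pm|$, and list the degrees of these rows within $J$
as $x_1\ge\cdots\ge x_N$. We claim that, for every $S\subset J$ of size $N$,
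\begin{equation}\label{E_nested}
\per Q[U^\pm,S]\le Ce^{-N}\Big(1+m\sum_i\frac1{x_i}\Big)^{1/2}
\prod_{j\in S}\lambda_j^\pm .
\end{equation}

We may assume that $N\ge1$ and that the permanent is positive. The neighborhoods
are nested, so then $x_i\ge N+1-i$. Scale $\beta$ to be of order $1$ on $J$. The
non-zero entries of the $i$th row are $w_i\beta_j$, where $w_i\asymp1/x_i$ is
non-decreasing in $i$. Let each column $j\in S$ independently choose one of its
neighbors in $U^\pm$, with probability proportional to $w_i$. The ratio of the
permanent to $\prod_{j\in S}\lambda_j^\pm$ is the probability that every row is
chosen exactly once.

Reveal the columns that choose row $i$, for $i=N,\ldots,1$. Each remaining
neighbor of row $i$ does so independently, with probability
$\theta_i=w_i/(w_1+\cdots+w_i)$. For all integers $b\ge1$ and
$0\le\theta\le1$,
\[
b\theta(1-\theta)^{b-1}\le\exp(-1+\theta/2+C\theta^2).
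\]
For $\theta\le1/2$, this follows by expanding the maximum over real $b$, which
is $\theta/(e(1-\theta)|\log(1-\theta)|)$. For $\theta>1/2$ it is trivial. Now
\[
\sum_{i\ge2}\theta_i\le\log\frac{w_1+\cdots+w_N}{w_1}
\le\log\Big(Cm\sum_i\frac1{x_i}\Big).
\]
Also $\theta_i\le Cm/(ix_i)$. For an end set $x_i\ge cm$, and otherwise
$N\ge cm$ and $x_i\ge N+1-i$. In both cases $\sum_i\theta_i^2\le C$. This proves
\eqref{E_nested}.

The bracket in \eqref{E_nested} is $O(1+N)$ for an end set, and $O(m\Psi)$ for a
set coming from a layer. Multiply the bounds for the two signs, and sum over the
set $S$ of columns given to $U^-$. It remains to show that
\begin{equation}\label{E_coeff}
[z^{|U^-|}]\prod_{j\in J}(\lambda_j^-z+\lambda_j^+)\le C(1+N)^{-1/2},
\end{equation}
where $N=|U^-|$ if $k<K$, and $N=|U^+|$ if $k=K$. The two cases are symmetric,
so let $k<K$. The rows of $U^-$ then have distinct degrees.

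We first check that the $\lambda_j^-$ which are at most $1/4$ add up to at least
$cN$. If $U^-$ is an end set with $N/m$ small, then every $\lambda_j^-\le1/4$,
and their sum is $N$. Otherwise $N\ge cm$. For each $i$, some column $j$ is
adjacent to exactly the first $i$ rows, and
$ci/m\le\lambda_j^-\le Ci/(N+1-i)$. Summing over $i\le c'N$, with $c'$ small,
gives the claim.

For $x,y\ge0$ and $|\theta|\le\pi$,
\[
|xe^{\mathrm i\theta}+y|\le\exp\big(x+y-1-cx\theta^2\one(x\le1/4)\big).
\]
Indeed, $r\le e^{r-1}$ for all $r$. If $x\le1/4\le y$, then the left side is at
most $x+y-x(1-\cos\theta)/2$. If $x,y\le1/4$, then $x+y\le e^{x+y-1-1/6}$.
Since $\sum_j(\lambda_j^-+\lambda_j^+)=|J|$, the product in \eqref{E_coeff} has
modulus at most $e^{-cN\theta^2}$ at $z=e^{\mathrm i\theta}$. Cauchy's formula
gives \eqref{E_coeff}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_per}(iii)]
The column sums of $Q$ are $1+\eta_j$, where
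$\eta_j=e_j(\omega_k)+e_j(\omega_{k+1})$. Thus $\sum_j\eta_j=0$,
$\|\eta\|_2\le2\Lambda$ and $\|\eta\|_\infty\le2m^{-1/8}$.

We can cover $J$ by intervals $J',J''$ with $|J'\cap J''|\ge cm$, and find sets
$U',U''\subset U_k$ of at least $cm$ rows, adjacent to all of $J'$ and all of
$J''$ respectively. For $0<k<K$, take the two sets of rows supplied by (G2). For
$k=0$, the rows of $U^+$ in the first $h$ positions are adjacent to all of $J$ if
$y_1\le m-h$. Otherwise they are adjacent to $[h,y_1]$, and the end set has more
than $s-h$ rows, all adjacent to $[1,t]$. The case $k=K$ is symmetric.

Let $\eta'$ be the restriction of $\eta$ to $J'$, with a constant subtracted on
$J'\cap J''$ to make its sum zero. Then $\eta''=\eta-\eta'$ has sum zero and is
supported on $J''$. Both satisfy the norm bounds for $\eta$, up to constant
factors. Put
\[
F_{uj}=Q_{uj}-\one(u\in U')\frac{\eta'_j}{|U'|}-\one(u\in U'')\frac{\eta''_j}{|U''|}.
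\]
All row and column sums of $F$ are $1$. The modified entries of $Q$ are at least
$c/m$, and change by $O(m^{-9/8})$. So $F\ge0$ for large $m$. Finally,
\[
\sum F_{uj}\log\frac{F_{uj}}{Q_{uj}}\le\sum\frac{(F_{uj}-Q_{uj})^2}{Q_{uj}}\le C\Lambda^2,
\]
and \eqref{E_vdW} applies, as $|J|\ge cm$.
\end{proof}

\section{Bands of growing width}

We now prove Theorem \ref{T_main}. Asymptotic normality can be checked along
subsequences, since the median and interquartile range provide a common
normalization. By Theorem \ref{T_fixed}, we may therefore assume that
$m\to\infty$.

Divide the rows into {\it blocks} of $m$ consecutive rows, the last possibly
shorter. Suppose that each block carries a variable determined by $\pi$ and the
relative order of the rows within distance $O(m)$ of it. By Theorem \ref{T_mix},
these variables satisfy the mixing condition of Lemma \ref{L_clt}.

\subsection{Random order algorithm $\A_r$}

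Let $p_u$ be independent and uniform on $[0,1]$, and match the rows in decreasing
order of $p_u$. Let $N_u$ be the number of unused neighbors of $u$ at its turn.
Write
\[
\log T_r=H-\Delta,\qquad H=\sum_u\log N_u,
\]
so that $\Delta\ge0$ accounts for the unused neighbors that are not options. Let
$D_u\asymp m$ be the degree of row $u$, and put
\[
c_j=\sum_{u\sim j}\frac1{D_u},\qquad x_u=\frac{\pi(u)-u-(t-s)/2}{m},
\]
\begin{equation}\label{E_sigma}
\sigma_n^2=\sum_j(1-c_j)^2+\frac{\log m}{m}\,\E\sum_u\Big(\frac16+2x_u^2\Big).
\end{equation}
Note that $n/m=o(\sigma_n^2)$.

\begin{lem}\label{L_Delta}
We have $\var\Delta=O(n/m)$.
\end{lem}

\begin{lem}\label{L_H}
If $\sigma_n^2/\log m\to\infty$, then $\var H\sim\sigma_n^2$ and
$(H-\E H)/\sigma_n\to N(0,1)$.
\end{lem}

\begin{lem}\label{L_dense}
Let $k=n-\min\{s,t\}\le n^{3/4}$. If $k\to\infty$, then $\log T_r$ is
asymptotically normal. If $k$ is bounded, then $\liminf\P(T_r=n!)>0$.
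\end{lem}

\begin{proof}[Proof of Theorem \ref{T_main}(i)]
By Lemma \ref{L_dense}, we may assume that $k\ge n^{3/4}$. By Lemmas
\ref{L_Delta} and \ref{L_H}, it suffices to show that
$\sigma_n^2/\log m\to\infty$; then also $\var\log T_r\sim\sigma_n^2$. This is
clear if $n/m\to\infty$. Suppose that $m\ge cn$, and by reflection that
$s\le t$. For $j<\min\{t,k\}$, we have
$c_{j+1}-c_j=1/D_{j+s+1}\ge1/n$. Hence
\[
\sum_j(1-c_j)^2\ge c\min\{t,k\}^3/n^2\ge cn^{1/4}.\qedhere
\]
\end{proof}

Lemma \ref{L_dense} is proved in Appendix \ref{A_dense}, and \eqref{E_sigma} is
evaluated for distance-$d$ matchings in Appendix \ref{A_var}.

\begin{proof}[Proof of Lemma \ref{L_Delta}]
Fix $\pi$ and a block. Any $\lfloor t/2\rfloor+1$ consecutive sets $A_x$ have at
least $t/2$ common elements, and similarly for the $A'_x$. So, by Lemma
\ref{L_options}, there are $O(1)$ sets of at least $cm$ rows, all within distance
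$2m$ of the block, with the following property. As long as each of them contains
an unmatched row, every unused neighbor of an unmatched row in the block is an
option.

List the at most $5m$ rows within distance $2m$ of the block, in the reverse of
the order in which they are matched. Let $Z$ be the length of the shortest
initial segment that meets all these sets. Then $\P(Z>z\mid\pi)\le Ce^{-cz}$.
Only rows in this segment contribute to the block's share of $\Delta$, and they
have $N_u\le Z$. That share is thus at most $Z\log Z$, and has bounded fourth
moment. Apply Lemma \ref{L_clt}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_H}]
Condition on $\pi$ and on the rows matched so far. If an unmatched row $u$
currently has $N$ unused neighbors, then $N_u$ is uniform on $[N]$. So
$\log N_u$ has conditional mean $f(N)=(\log N!)/N$. In particular,
$\E(H\mid\pi)=\sum_uf(D_u)$ does not depend on $\pi$. Put
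\[
\psi(N)=\log N-f(N),\qquad g(N)=f(N)-f(N-1)=\frac{\psi(N)}{N-1}.
\]
Both lie in $[0,1]$, with $N\ge2$ for $g$. Stirling's formula gives
$\psi(N)=1+O(N^{-3/4})$ and $g(N)=1/N+O(N^{-7/4})$.

Let $N_{uv}$ be the number of unused neighbors of $u$ just before $v$ is matched.
The Doob martingale of $H$ has, at the turn of $v$, the increment
\[
X_v=\psi(N_v)-\sum_{u\sim\pi(v)}\one(p_u<p_v)\,g(N_{uv}),
\]
and $H-\E H=\sum_vX_v$.

{\it Step 1: linearization.} Fix $v$, let $j=\pi(v)$, and condition on $\pi$ and
$p_v=p$. Put $\lambda=mp$. For $w\ne v$, let $\xi_w=\one(p_w<p)$ and
$\eps_w=\xi_w/p-1$. Define
\[
G_v=\one(\lambda\ge1)\sum_{w\ne v}b_{jw}\eps_w,\qquad
b_{jw}=\frac{\one(w\sim j)}{D_w}-\sum_{u\sim j,\ u\sim\pi(w)}\frac1{D_u^2}.
\]
Here $b_{jw}=O(1/m)$, and it vanishes unless $|w-j|\le2m$. We claim that
\begin{equation}\label{E_lin}
\E\big[(X_v-(1-c_j)+G_v)^2\mid\pi,p_v\big]\le C\min\{1,\lambda^{-3/2}\}.
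\end{equation}
For $\lambda<1$ this holds because $|X_v|\le1+\sum_{u\sim j,\,u\ne v}\xi_u$. Let
$\lambda\ge1$. For $u\sim j$,
\[
N_{uv}=pD_u(1+\eta_u)+1-p,\qquad
\eta_u=\frac1{D_u}\sum_{w\ne v,\ u\sim\pi(w)}\eps_w .
\]
Binomial moment and tail bounds give $\|\eta_u\|_8\le C\lambda^{-1/2}$ and
$\P(\eta_u<-1/2)\le Ce^{-c\lambda}$. For $u\ne v$, these also hold given
$\xi_u=1$. It follows that $\|1-\psi(N_v)\|_2\le C\lambda^{-3/4}$.

On the event $\xi_u=1$, write $pD_ug(N_{uv})=1-\eta_u+\zeta_u$. Then
$\zeta_u=O(\eta_u^2+\lambda^{-3/4})$ if $\eta_u\ge-1/2$, and
$\zeta_u=O(\lambda)$ otherwise. Hence
$\E(\zeta_u^4\mid\xi_u=1)\le C\lambda^{-3}$. Summing over $u\sim j$ with
$u\ne v$,
\[
\sum\xi_ug(N_{uv})=\sum\frac{1+\eps_u-\eta_u}{D_u}
-\sum\frac{\eps_u\eta_u}{D_u}+\sum\frac{\xi_u\zeta_u}{pD_u}.
\]
The first sum on the right is $c_j+G_v$, up to $O(1/m)$ in $L^2$. The second is a
quadratic form in $O(m)$ independent centered variables $\eps_w$, with
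coefficients $O(m^{-2})$. Its diagonal and off-diagonal parts each have $L^2$
norm $O(1/\lambda)$. For the third, let $\Xi=\sum\xi_u/(pD_u)$, which has
bounded second moment given any one event $\xi_u=1$. By Cauchy--Schwarz, the
third sum has second moment at most
$\sum D_u^{-1}\E(\Xi\zeta_u^2\mid\xi_u=1)\le C\lambda^{-3/2}$. This proves
\eqref{E_lin}.

{\it Step 2: quadratic variation.} For $\lambda\ge1$, we have
$\E(G_v^4\mid\pi,p_v)\le C\lambda^{-2}$. This remains true if one further $p_w$
is fixed, as that changes $G_v$ by $O(1/\lambda)$. Integrating, for $v\ne w$,
\begin{equation}\label{E_G4}
\E(G_v^4\mid\pi)\le\frac Cm,\qquad\E(G_v^2G_w^2\mid\pi)\le\frac{C\log^2m}{m^2}.
\end{equation}
Since $\int_{1/m}^1(1-p)p^{-1}dp=\log m+O(1)$, we also have
\begin{equation}\label{E_G2}
\E(G_v^2\mid\pi)=(\log m+O(1))\sum_{w\ne v}b_{\pi(v)w}^2 .
\end{equation}

Call $v$ {\it inner} if $3m<\pi(v)\le n-3m$, in which case $c_{\pi(v)}=1$. Let
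$\hat X_v=-G_v$ for inner $v$, and $\hat X_v=1-c_{\pi(v)}$ for the $O(m)$ other
rows. By \eqref{E_lin} and \eqref{E_G2},
\begin{equation}\label{E_close}
\E\sum_v(X_v-\hat X_v)^2=O(n/m+\log m)=o(\sigma_n^2).
\end{equation}
For $w$ at distance more than $6m$ from both ends,
\begin{align*}
m\sum_jb_{jw}^2&=\int\big(\one(|y|\le1/2)-(1-|y-x_w|)_+\big)^2dy+O(1/m)\\
&=\frac16+2x_w^2+O(1/m).
\end{align*}
So, by \eqref{E_G2},
\[
\E\Big(\sum_v\hat X_v^2\Bigm|\pi\Big)=\sum_j(1-c_j)^2
+\frac{\log m}{m}\sum_w\Big(\frac16+2x_w^2\Big)+O(n/m+\log m).
\]
By Lemma \ref{L_clt}, the second term on the right has variance
$O((n/m)\log^2m)$. Given $\pi$, the $G_v$ have range of dependence $O(m)$. So, by
\eqref{E_G4}, the conditional variance of $\sum_v\hat X_v^2$ obeys the same
bound. This bound is $O(\sigma_n^2\log m)=o(\sigma_n^4)$.

Together with \eqref{E_close}, this shows that $\sum_vX_v^2/\sigma_n^2\to1$ in
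$L^1$. In particular $\var H\sim\sigma_n^2$. Finally, \eqref{E_G4} and
\eqref{E_close} give
$\E\max_vX_v^2\le C+C\sqrt{n/m}+o(\sigma_n^2)=o(\sigma_n^2)$. The martingale
central limit theorem applies.
\end{proof}

\subsection{Fixed order algorithm $\A_f$}

\begin{lem}\label{L_forced}
Given which other rows are forced, a row is forced with probability at most
$1/(s+1)$.
\end{lem}

\begin{lem}\label{L_varf}
If $m$ and $n/m$ are large, then $\var\log T_f\ge c(n/m)\log^2(t+1)$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T_main}(ii)]
By Lemma \ref{L_forced}, the number of forced rows in a block is stochastically
dominated by a binomial variable of bounded mean. Suppose that $n/m\to\infty$.
Apply Lemma \ref{L_clt} to the block sums of
\[
\one(u\text{ is forced})\frac{\log\min\{t+1,n-u+1\}}{\log(t+1)}.
\]
By \eqref{E_Tf} and Lemma \ref{L_varf}, $\log T_f$ is asymptotically normal, with
variance of order $(n/m)\log^2(t+1)$. This also gives the second estimate in
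(iii).

Conversely, no row is forced with probability at least
$(1-1/(s+1))^n\ge e^{-n/s}$. If $n/m$ is bounded along a subsequence, then
$\log T_f$ has an atom of mass bounded below along it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_forced}]
Suppose that $u$ is forced. Each of the $s$ rows $v\in A'_{u-s-1}$ has $v<u$ and
$\pi(v)>u-s$. Exchanging $\pi(u)$ and $\pi(v)$ gives an element of $\cB_n$ with
the same forced rows, except that $u$ is no longer forced. We recover $v$ from
it as the row matched with $u-s$. So there are at least $s$ times as many
matchings of the second kind as of the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L_varf}]
We use the notation of Section \ref{S_mix}. Apply \eqref{E_bad} with $i=-1$ and
$j=K+1$. With probability at least $1/2$, there are at least $K/3$ indices
$1\le k\le K-2$ with $\omega_k$ and $\omega_{k+1}$ good. Condition on the states,
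fix such a $k$, and let $S=\pi(U_k^+)$. Identify both $L_{k+1}$ and $J_k$ with
$[m]$. Row $a\in U_k^+$ is adjacent to columns $a,\ldots,m$ of $J_k$, and is
forced exactly when it is matched with column $a$.

By \eqref{E_nested} and Lemma \ref{L_per}(iii), each value of $S$ has probability
at most $C\sqrt m\prod_{j\in S}\lambda_j^+\prod_{j\notin S}\lambda_j^-$. By
AM--GM, $\prod_j(\lambda_j^-+\lambda_j^+)\le1$. So the law of $S$ is at most
$C\sqrt m$ times the law of independent inclusion, with probabilities
$\lambda_j^+/(\lambda_j^-+\lambda_j^+)$. By (G2), these probabilities lie in
$[c,1-c]$ for $h<j\le m-h$. By (G3), with probability $1-o(1)$ there are
therefore at least $cm$ positions $a$ such that
\begin{equation}\label{E_pattern}
a-1,a\in U_k^+,\qquad a-1\notin S,\qquad a\in S.
\end{equation}

Given $S$, match the rows $a\in U_k^+$ in decreasing order. Row $a$ has
$r_a=|S\cap[a,m]|-|U_k^+\cap(a,m]|$ choices, whatever the earlier choices were.
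So uniform choices give the uniform matching. If $a\in S$, then column $a$ is
still unused at the turn of row $a$. Thus the rows $a\in U_k^+\cap S$ are forced
independently, with probabilities $1/r_a$. Under \eqref{E_pattern},
$2\le r_{a-1}+1=r_a\le m$. The number of forced rows in $U_k^+$ therefore has
conditional variance at least $c$.

Given the states and all the sets $\pi(U_k^+)$, the restrictions of $\pi$ to the
sets $U_k^\pm$ are independent. Each forced row considered above lowers
$\log T_f$ by $\log(t+1)$. The expected conditional variance is thus at least
$cK\log^2(t+1)$.
\end{proof}

Part (ii) also needs its hypothesis on $s/t$. Take $t=1$ and
$s=\lceil2\log_2n\rceil$. A forced row ends a cycle on $s+1$ consecutive rows,
which is one of $2^s$ matchings of that interval. So no row is forced, and $T_f$
takes a fixed value, with probability at least $1-n2^{-s}\to1$.

\section{One-sided bands}

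Fix $s\ge5$ and let $t=n-1$. Constants in this section may depend on $s$. Only
case (b) of Lemma \ref{L_options} can occur. The first few sets $A'_x$ to be
fully matched affect a positive fraction of all rows, and this produces
non-normal fluctuations.

\begin{proof}[Proof of Theorem \ref{T_counter}]
Match row $u$ at time $\tau_u=1-p_u$, and put
$\zeta_x=\max\{\tau_w:w\in A'_x\}$. Let $r=\lceil\sqrt n\rceil$ and
$\ell=\lceil\log^2n\rceil$.

A uniform $\pi$ can be generated as follows. Put rows $1,\ldots,s$ in $s$ slots.
For $x=1,\ldots,n-s$, draw an independent uniform label in $\{0,\ldots,s\}$. If
it is $0$, match column $x$ with row $x+s$. Otherwise match it with the row in
the indicated slot, and put row $x+s$ there. Match the last $s$ columns
uniformly. After step $x$, the slots hold $A'_x$.

With probability $1-o(1)$, every $\ell$ consecutive labels include all values.
We may therefore replace $A'_x$ and $\pi^{-1}(x)$, for $\ell<x\le n-s$, by the
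versions obtained by starting at step $x-\ell$ with rows
$x-\ell,\ldots,x-\ell+s-1$ in the slots. Then $\zeta_x$ depends only on labels
and times indexed by $[x-\ell,x+s]$. For $0\le y\le1$, and any interval $I$ of
at least $2s$ values of $x$,
\begin{equation}\label{E_zeta}
\P(\zeta_x\le y\mid\text{labels})=y^s,\qquad
\P\Big(\min_{x\in I}\zeta_x>y\Big)\le e^{-c|I|y^s}.
\end{equation}
For the second bound, split $I$ into groups of $s$ steps. In each group,
independently with probability $cy^s$, the labels are $1,\ldots,s$ and the
entering rows have times at most $y$.

{\it Step 1: reduction to minima.} For $u>s$ and $r<g\le n-u$, put
\[
Z_{u,g}=\min_{u+\ell<x<u-s+g}\zeta_x,\qquad w_g=\log\frac g{g-1},\qquad
F=\sum_{u,g}w_gZ_{u,g}.
\]
We show that, for some constants $a_n$,
\begin{equation}\label{E_reduce}
\log T_r=a_n+F+O_{\P}(n^{3/4}\log n).
\end{equation}
Let $g_u$ be the largest $g\le n-u$ such that $\zeta_x\ge\tau_u$ for all
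$u-s\le x<u-s+g$. The options of $u$ are the unused columns in $[u-s,u-s+g_u]$,
with at most $s$ more if $g_u=n-u$. Let $I_u$ be their number.

With probability $1-o(1)$, two things hold. First, by \eqref{E_zeta}, every
$\lfloor r/2\rfloor$ consecutive $\zeta_x$ have minimum at most
$y_*=(\ell/r)^{1/s}$. Second, at every time $\tau$, every interval of $g\ge r$
columns has $(1-\tau)g+O(\sqrt g\log n)$ unused columns. This follows from the
Dvoretzky--Kiefer--Wolfowitz inequality, applied given $\pi$. On these events,
$g_u\ge r$ implies $\tau_u\le y_*$. So for $s<u\le n-2r$,
\[
\log I_u=Y_u+\sum_{g>r}w_g\one(g_u\ge g)+O(r^{-1/2}\log n),
\]
where $Y_u=\log I_u$ if $g_u<r$, and $Y_u=\log(rp_u)$ otherwise. The other rows
contribute $O(r\log n)$. The $Y_u$ have range of dependence $O(r)$, so their sum
has variance $O(nr\log^2n)$.

On the same events, $\one(g_u\ge g)=\one(\tau_u\le Z_{u,g})$, unless
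$\zeta_x\le y_*$ for some $x\in[u-s,u+\ell]$. The expected number of such rows is
$O(n\ell^2/r)$, and each contributes $O(\log n)$. Finally, $Z_{u,g}$ involves only
the times of rows after $u$. As $u$ decreases, the sums
$\sum_gw_g(\one(\tau_u\le Z_{u,g})-Z_{u,g})$ are therefore martingale differences
bounded by $\log n$. This proves \eqref{E_reduce}. Since $s\ge5$, its error is
$o_{\P}(n^{1-1/s})$.

{\it Step 2: light tails.} Let $S_g=\sum_u(Z_{u,g}-\E Z_{u,g})$ and $q\ge2$. By
\eqref{E_zeta}, $\P(g^{1/s}Z_{u,g}>y)\le e^{-cy^s}$. The triangle inequality
gives $\|S_g\|_q\le Cng^{-1/s}q^{1/s}$. Splitting $u$ into residue classes modulo
$2g$ gives sums of independent sub-Gaussian terms, so also
$\|S_g\|_q\le Cng^{-1/s}\sqrt{qg/n}$. Taking the geometric mean of these bounds,
\begin{equation}\label{E_light}
\frac{\|F-\E F\|_q}{n^{1-1/s}}\le Cq^{\frac14+\frac1{2s}}
\sum_{g\le n}\frac1g\Big(\frac gn\Big)^{\frac14-\frac1s}\le Cq^{7/20}.
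\end{equation}

{\it Step 3: non-degeneracy.} Let $y_0=(2n)^{-1/s}/4$. Let $E$ be the event that
$\zeta_x\le y_0$ for some $x\in[n/3,2n/3]$. By \eqref{E_zeta}, $\P(E)\ge c$.
Condition on the labels. Each $Z_{u,g}$ is increasing in the times and $E$ is
decreasing, so their covariance is non-positive by Harris's inequality. A union
bound shows that $Z_{u,g}$ has conditional mean at least $2y_0$. If its window
contains $[n/3,2n/3]$, then $Z_{u,g}\le y_0$ on $E$, so the covariance is at most
$-y_0\P(E\mid\text{labels})$. These windows have total weight at least $cn$. By
Cauchy--Schwarz, and then averaging over the labels,
$\var F\ge cn^{2-2/s}$.

By \eqref{E_light}, $(F-\E F)/n^{1-1/s}$ is tight, and each subsequential limit
has positive variance and $L^q$ norm $O(q^{7/20})$. A non-degenerate normal
variable has $L^q$ norm of order $\sqrt q$. The theorem follows from
\eqref{E_reduce} and convergence of types.
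\end{proof}

\appendix

\section{Supplementary results}

\subsection{Scaling the band matrix}\label{A_scale}

\begin{proof}[Proof of Lemma \ref{L_scale}]
We have $1/\alpha_u=\sum_{j:u\sim j}\beta_j$ and
$1/\beta_j=\sum_{u\sim j}\alpha_u$. Let $\rho$ be the largest of all the ratios
$\alpha_i/\alpha_{i+1}$ and $\beta_{i+1}/\beta_i$. Suppose that $\rho>1$, and let
$i$ be the least index at which it is attained.

If $i>s$, each neighbor of row $i+1$ is one more than a neighbor of row $i$. Also
$\beta_{i-s+1}<\rho\beta_{i-s}$. So $\alpha_i/\alpha_{i+1}<\rho$. If $i<n-s$,
adding one to a neighbor of column $i$ gives a neighbor of column $i+1$. So
$\beta_{i+1}/\beta_i\le\rho$. This too is strict: either $i\le t$ and column
$i+1$ has the extra neighbor $1$, or $\alpha_{i-t}<\rho\alpha_{i-t+1}$.

Thus $\rho=\alpha_i/\alpha_{i+1}$ with $i\le s$, or $\rho=\beta_{i+1}/\beta_i$
with $i\ge n-s$. The symmetry $(u,j)\mapsto(n+1-j,n+1-u)$ preserves the band and
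$\rho$, and exchanges these cases. So assume the first. Then $i+t<n$, since
$\rho>1$. Also $\beta_1\ge\cdots\ge\beta_{t+1}$, as these columns have
increasing neighborhoods. Hence
\[
\frac1{\rho-1}=\frac{\beta_1+\cdots+\beta_{i+t}}{\beta_{i+t+1}}
\ge\sum_{k=1}^i\rho^{-k}+t\rho^{-i}=\frac{1-\rho^{-i}}{\rho-1}+t\rho^{-i},
\]
which gives $\rho\le1+1/t$. Transposing the matrix gives
$\beta_j/\beta_{j+1}\le1+1/s$. Finally, each row has of order $m$ neighbors, on
which $\beta$ varies by a bounded factor.
\end{proof}

\subsection{Nearly complete graphs}\label{A_dense}

\begin{proof}[Proof of Lemma \ref{L_dense}]
Every non-edge has its row and its column in $I=[1,k]\cup(n-k,n]$. Let $w$ be the
last row matched. If neither $w$ nor $\pi(w)$ lies in $I$, then $w$ belongs to
all the sets in Lemma \ref{L_options}. So $\P(\Delta\ne0)\le4k/n$, and it
suffices to study $H$.

Suppose that $k$ is bounded. All but a fraction $o(1)$ of $S_n$ satisfy
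$\pi(I)\cap I=\emptyset$, and all these permutations lie in $\cB_n$. For such
$\pi$, with probability at least $2^{-4k}$, the rows of $\pi^{-1}(I)$ all precede
those of $I$. Then $H=\log n!$.

Now let $k\to\infty$, and condition on $\pi$. All estimates below are uniform in
$\pi$. Put $k_u=n-D_u\le k$ and $p_*=1/(k\log k)$. With probability $1-o(1)$,
$p_u\ge p_*$ for all $u\in I$. Write the number of unused columns at the turn of
$u$ as $np_u(1+\eta_u)$, and the number of these not adjacent to $u$ as
$np_u(k_u/n+\delta_u)$. Then
\[
H=\log n!+\sum_{u\in I}\log\Big(1-\frac{k_u/n+\delta_u}{1+\eta_u}\Big).
\]
Given $p_u=p\ge p_*$, we have $\E\eta_u^2\le C/(np)$ and
$\E\delta_u^2\le k/(n^2p)$. Integrating over $p$ and summing over $u\in I$ shows
that all $\eta_u,\delta_u$ are $o(1)$ with probability $1-o(1)$. The term for $u$
is then
\[
\log(D_u/n)-n\delta_u/D_u+O\big(\delta_u^2+|\eta_u|k/n+|\eta_u\delta_u|\big).
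\]
The errors, restricted to $p_u\ge p_*$, have total expectation
\[
O\Big(\frac{k^2\log k}{n^2}+\frac{k^2}{n^{3/2}}+\frac{k^{3/2}\log k}{n^{3/2}}\Big)
=o(k^{3/2}/n).
\]

Let $\phi(p,p')=\one(p\ge p_*)(\one(p'<p)/p-1)$. For $p_u\ge p_*$,
\[
n\delta_u=\sum_{v:\,u\not\sim\pi(v)}\phi(p_u,p_v).
\]
The kernel $\phi$ has mean zero given $p$, and second moment $O(\log k)$. Its
mean given $p'$ is $\bar\phi(p')=-\log\max\{p',p_*\}-1+p_*$. The terms
$\phi(p_u,p_v)-\bar\phi(p_v)$ are orthogonal for distinct unordered pairs. So
their total contribution has variance $O(k^2\log k/n^2)=o(k^3/n^2)$.

What remains is a constant that does not depend on $\pi$, minus
$\sum_va_{\pi(v)}\bar\phi(p_v)$, where $a_j=\sum_{u\not\sim j}1/D_u$. Here
$\max_ja_j=O(k/n)$ and $\sum_ja_j^2\asymp k^3/n^2$. The variable $\bar\phi(p_v)$
has variance tending to $1$ and bounded fourth moment. Lyapunov's theorem
completes the proof.
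\end{proof}

\subsection{The variance for distance-$d$ matchings}\label{A_var}

\begin{proof}[Proof of Theorem \ref{T_main}(iii)]
It remains to evaluate \eqref{E_sigma}. We have $c_j=1$ for $2d<j\le n-2d$. For
$j=yd\le2d$,
\[
c_j=\frac y2+\log\frac2{\max\{1,y\}}+O(1/d),
\]
and the other end is symmetric. Hence
\[
\sum_j(1-c_j)^2\sim2d\int_0^2\Big(1-\frac y2-\log\frac2{\max\{1,y\}}\Big)^2dy
=\Big(\frac{17}6-4\log2\Big)d.
\]

If $d>n^{2/3}$, then $n\log d/d=o(d)$ and we are done. Otherwise, it suffices to
show that the empirical law of the $x_u$ tends in probability to the uniform law
on $[-1/2,1/2]$. The average of $1/6+2x_u^2$ then tends to $1/3$.

Apply \eqref{E_vdW} to the adjacency matrix, with $F$ equal to $1/(2d+1)$ on the
off-diagonal edges and the remaining mass on the diagonal. This gives
$M\ge(2d/e)^ne^{-o(n)}$. Now fix $q$, and divide $[-d,d]$ into $q$ nearly equal
intervals. By Br\`egman's inequality, at most $(2d/(eq))^ne^{o(n)}$ matchings
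have each displacement in a prescribed interval. For fixed $\eps>0$, at most
$q^ne^{-c(q,\eps)n+o(n)}$ prescriptions use some interval with a frequency
differing from $1/q$ by more than $\eps$. The corresponding matchings are thus a
vanishing fraction of $\cB_n$.
\end{proof}

\end{document}
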